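\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\RL}{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Using Noise-Driven Echo-State Networks to Reproduce\\ Rare Events without Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Simulations indicate that Echo-State Networks (ESNs) reproduce rare events in the chaotic competitive Lotka--Volterra system. Here, we prove this for a leaky ESN with clipped output that receives the same weak, heavy-tailed input noise during training and prediction. The readout is obtained by ordinary ridge regression on one trajectory. For every ergodic Lipschitz flow, a reservoir of size polynomial in $1/\eps$ reproduces the invariant measure over infinite time, with error $O(\eps)$ plus the sampling error of the data. No hyperbolicity, mixing, or stochastic stability is assumed. The upper quantiles of block maxima converge uniformly over all block sizes and all return periods. In addition, with two auxiliary inputs, the waiting-time distribution of a rare event is reproduced up to time $T$ at a cost polynomial in $T$, even if only one variable is observed.
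\end{abstract}

\section{Introduction}
A learned model of a chaotic system is usually trained on one-step predictions and then run for a very long time. Its value for the study of extremes depends on the stationary distribution of that long run, which does not appear in the training objective.

Echo-State Networks \cite{jaeger01,jaeger07} are among the simplest such models, since only a linear readout of a random recurrent network is fitted. They often recover the statistics of chaotic attractors (see e.g.\ \cite{pathak,lu}). Erofeev, Nadiga, and Timofeyev \cite{ENT} showed numerically that the agreement extends to rare events in the four-dimensional competitive Lotka--Volterra (LV) system. For blocks of $50$, $100$, and $200$ samples, their ESN matches the histograms of block maxima, and it matches the shape parameter of the Generalized Extreme Value (GEV) fit to about $3\%$. Their only assumption on the dynamics is an ergodic invariant measure.

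The available theory does not reach this setting. For structurally stable systems there exist readouts that reproduce the dynamics up to conjugacy \cite{HHD20}. Ridge regression is known to give mean-square accuracy while the reservoir is driven by data \cite{HHD21}, and recent closed-loop error bounds grow geometrically with time for expanding maps \cite{JABV}. Outside reservoir computing, Das \cite{Das} constructs Markov models whose stationary measures converge if the system is stochastically stable. Pedersen, Zanna, and Bruna \cite{PZB} stabilize long runs with a separately trained denoiser, and identify the shift between training and closed-loop distributions as the main obstacle. Neither structural nor stochastic stability is known for the LV attractor. Moreover, one-step accuracy cannot suffice in general: the physical measure is already discontinuous at chaotic parameters of the quadratic family \cite{Thunberg}.

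We show that input noise removes the need for these assumptions. The noise is Cauchy distributed and is the same in training and in prediction. We obtain the following results.
\begin{itemize}
\item For any Lipschitz time series, every stationary regime of the trained ESN has the histogram of the data, and obeys the differential equations of the data in the mean, up to an error $O(\eps)$. The reservoir size is polynomial in $1/\eps$ and does not depend on the length of the series (Theorem~\ref{thm:main}).
\item For the LV system, and any other ergodic Lipschitz flow, the return levels of block maxima converge uniformly in the block size and the return period (Theorem~\ref{thm:max}).
\item Probabilities of exceeding a given threshold within time $T$ are reproduced at a cost polynomial in $T$, from a single observed variable (Theorem~\ref{thm:wait}).
\item Any three LV species suffice to reproduce the extremes of all four (Corollary~\ref{cor:three}).
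\end{itemize}
To our knowledge, these are the first infinite-time guarantees for the statistics of a ridge-trained ESN that hold for a general ergodic flow.

Several ingredients are borrowed. Training noise is a standard stabilizer \cite{jaeger01,Wikner}, and noise in both phases was used in \cite{Nathe,PZB}. Replacing a drift by its conditional expectation preserves one-time distributions; this is the Markovian projection of Gy\"ongy \cite{Gyongy}. It is used for stationary processes in \cite{LSZ} and for reduced models in \cite{SGL}. Enlarging the state to preserve a path functional is an idea of Brunick and Shreve \cite{BS}. We also use random-feature approximation \cite{RR,Bach} and a Doeblin perturbation argument \cite{Mitrophanov}. Our contribution is to show that ridge regression in a noisy leaky reservoir computes a Markovian projection, and that heavy tails make its stationary law stable with polynomial constants, whatever the dynamics.

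Section~\ref{sec:model} describes the equations and the network. Section~\ref{sec:results} treats synchronization, histograms, block maxima, long blocks, and incomplete observations, in this order. Two technical estimates are proved in the appendices.

\section{Dynamic Equations and the Reservoir}
\label{sec:model}
Our main example is the competitive LV system of \cite{Vano,ENT},
\begin{equation}
\label{lv}
\dot x_i=\gamma_i x_i\Big(1-\sum_{j=0}^3\alpha_{ij}x_j\Big),\qquad
\gamma=\begin{pmatrix}1\\0.72\\1.53\\1.27\end{pmatrix},\quad
\alpha=\begin{pmatrix}1&1.09&1.52&0\\0&1&0.44&1.36\\2.33&0&1&0.47\\1.21&0.51&0.35&1\end{pmatrix}.
\end{equation}
Since $\dot x_i\le\gamma_ix_i(1-x_i)$, its compact invariant sets in the nonnegative orthant lie in $[0,1]^4$.

\textbf{Data.}
A \emph{record} is any curve $x:[0,S]\to[0,1]^N$ with Lipschitz constant at most $V$, where $V\ge1$. Let $B$ be the smallest coordinate box containing it, and let $\Pi$ be the projection onto $B$. Thus $\Pi$ clips each variable to its observed range.

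We close the record into a loop by a straight segment from $x(S)$ to $x(0)$. The duration of the segment is chosen in $[\sqrt N,\sqrt N+1]$ so that the period is a multiple of the time-step $\tau$. This gives a periodic sequence $x_k=x(k\tau)$, $k\in\mathbb Z$. We write $\langle\cdot\rangle$ for the average over one period in $k$. For a leak rate $a\in(0,1)$, the moving average
\[
\bar x_k=\sum_{j\ge0}a(1-a)^jx_{k-1-j}\in B
\]
satisfies $\bar x_{k+1}=(1-a)\bar x_k+ax_k$.

\textbf{Reservoir.}
During training the reservoir evolves by
\begin{equation}
\label{res}
v_{k+1}=(1-a)v_k+a\big(Ar_k+W_{in}(x_k+\sigma\eta_k)+b\big),\qquad r_k=\tanh v_k\in\R^D.
\end{equation}
The choice $a=1$, $b=0$, $\sigma=0$ gives the reservoir of \cite{ENT}. The matrix $A$ is arbitrary, subject to $\|A\|_2\le\rho$. The entries of $W_{in}$ and $b$ are independent and uniform on $[-w,w]$. The $\eta_k$ are independent copies of a standard Cauchy vector $\eta\in\R^N$, so that $\sigma\eta$ has density
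\[
f(z)=c_N\,\sigma\,(\sigma^2+|z|^2)^{-(N+1)/2}.
\]
We start from $v_0=W_{in}(\bar x_0+\sigma\eta_{-1})+b$ and run $M$ steps, where $M$ is a whole number of periods. The record is thus reused with fresh noise. If $\mathbf X$ and $\mathbf R$ have columns $x_k$ and $r_k$, $0\le k<M$, the readout is
\begin{equation}
\label{ridge}
W_{out}=\mathbf X\mathbf R'(\mathbf R\mathbf R'+\lambda DM\,I)^{-1}.
\end{equation}

During prediction the noise stays on, and $x_k$ in \eqref{res} is replaced by $\hat x_k$. The generated trajectory is the moving average $y_k$ of this output:
\begin{equation}
\label{out}
\hat x_k=\Pi(W_{out}r_k),\qquad y_{k+1}=(1-a)y_k+a\hat x_k .
\end{equation}
A \emph{stationary regime} is a stationary version of the Markov chain $(v_k,y_k)$, with its noise, indexed by $k\in\mathbb Z$. We interpolate $y_k$ linearly with step $\tau$ and place the time origin uniformly within a step. This gives a stationary process $y(t)$.

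\textbf{Reservoir parameters.}
Given an accuracy $\eps>0$, we take
\begin{equation}
\label{par}
\sigma=\eps^3,\quad a=\sigma^4,\quad \tau=a\eps,\quad S\ge1/\eps,\quad
0<\lambda\le\sigma^{46N},\quad w,D,M\ge\lambda^{-8}.
\end{equation}
The exponents are chosen to keep the proofs short and are not optimized. Throughout, $C$ and $c$ are positive constants depending only on $N$, $V$, and $\rho$, and we assume $\eps\le\eps_0(N,V,\rho)$.

We use the following elementary properties of the Cauchy law. If $\eta'$ is an independent copy of $\eta$ and $s,t\ge0$, then $s\eta+t\eta'$ has the law of $(s+t)\eta$. The formula for $f$ gives
\begin{equation}
\label{c1}
\Pr(|\eta|>R)\le C/R,\qquad |\nabla^jf|\le C\sigma^{-j}f\quad(j=1,2).
\end{equation}
In particular, $f(z+e)\le Cf(z)$ for $|e|\le\sigma$. Differentiating the density in its location and its scale gives the total variation bounds
\begin{equation}
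\label{c2}
\TV(e+s\eta,\,s\eta)\le C|e|/s,\qquad \TV((1-t)\eta,\,\eta)\le Ct\quad(0\le t\le1).
\end{equation}

\section{Analytical Results}
\label{sec:results}

\subsection*{Generalized Synchronization}
We first show that the reservoir state is close to a function of an $N$-dimensional variable. Let $\zeta_{k+1}=(1-a)\zeta_k+a\sigma\eta_k$ be the filtered noise. We take $\zeta_0=\sigma\eta_{-1}$ in training and the stationary solution in a stationary regime. In both cases $\zeta_k$ has density $f$. Put
\[
z_k=\bar x_k+\zeta_k\ \text{ in training},\qquad z_k=y_k+\zeta_k\ \text{ in prediction}.
\]
By \eqref{res},
\begin{equation}
\label{split}
v_k=W_{in}z_k+b+e_k,\qquad e_{k+1}=(1-a)e_k+aAr_k .
\end{equation}
Hence $|e_k|\le\rho\sqrt D$ in training and in every stationary regime. In the latter, \eqref{out} also gives $y_k\in B$.

The decomposition also explains why it is enough to study stationary regimes. From any initial state, $y_k$ and $e_k$ stay bounded and $\zeta_k$ is an ergodic autoregression. The occupation measures of the closed loop are therefore almost surely tight. The chain is Feller, so almost surely all their limit points are invariant \cite{BH}. Thus stationary regimes exist, and they describe every limit of the time statistics of a single long run.

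\begin{lemma}
\label{lem:sync}
Let $\phi(z)=D^{-1/2}\sgn(W_{in}z+b)$ and
\[
\Lambda=\sup\big\{|D^{-1/2}\tanh(W_{in}z+b+e)-\phi(z)|:\ z\in\R^N,\ |e|\le\rho\sqrt D\big\}.
\]
Then $\E\Lambda\le C(w^{-1/3}+D^{-1/4})\le C\lambda^2$.
\end{lemma}

\begin{proof}
For real $s$ and $e$,
\[
|\tanh(s+e)-\sgn s|\le2\min\{1,(1+|e|)/|s|\}.
\]
Indeed, if $t=|s|-|e|>1$, the left side is at most $2\exp(-2t)\le2/t$, and $|s|\le t(1+|e|)$. Otherwise the minimum equals $1$.

Let $s_j(z)=(W_{in}z+b)_j$ and $t>0$. Since $b_j$ is uniform, $\Pr(|s_j(z)|\le t)\le t/w$. These events are slabs in the weight space $\R^{N+1}$, a class whose Vapnik--Chervonenkis dimension is at most $C$. By the uniform law of large numbers for such classes \cite[Theorem 8.3.23]{Vershynin}, the supremum over $z$ of the fraction of indices with $|s_j(z)|\le t$ has mean at most $t/w+C/\sqrt D$. Treating these indices separately from the others gives
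\[
\E\Lambda^2\le4\big(t/w+C/\sqrt D\big)+8(1+\rho^2)/t^2 .
\]
Take $t=w^{1/3}$.
\end{proof}

\subsection*{Equilibrium Histogram Prediction}
All of our statistical results rest on one inequality.

\begin{theorem}
\label{thm:main}
Fix any record and choose the parameters as in \eqref{par}. With probability at least $1-\eps$ over $W_{in}$, $b$, and the training noise, every stationary regime of the trained ESN satisfies
\begin{equation}
\label{master}
\E H\big(y(0),\dot y(0)\big)\le\frac1S\int_0^SH\big(x(t),\dot x(t)\big)\,dt+C\eps
\end{equation}
for all $H:B\times\R^N\to\R$ that are $1$-Lipschitz in each argument and convex in the second.
\end{theorem}

Let $\mu_S$ be the occupation measure of the record. If $H$ does not depend on the velocity, then \eqref{master} applies to both $H$ and $-H$. In terms of the Wasserstein distance $W_1$, this says
\begin{equation}
\label{hist}
W_1\big(\mathrm{law}\,y(0),\mu_S\big)\le C\eps .
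\end{equation}

To prove the theorem, we identify the function that the regression estimates. Let $(X,Z)=(x_k,\bar x_k+\sigma\eta)$, where $k$ is uniform over a period and independent of $\eta$. With $f_k(z)=f(z-\bar x_k)$, the density of $Z$ and the conditional mean of $X$ are
\[
\pi(z)=\langle f_k(z)\rangle,\qquad h(z)=\langle x_kf_k(z)\rangle/\pi(z)\in B .
\]
By \eqref{c1} and the quotient rule, $|\nabla h|\le C/\sigma$. For a measurable $g:\R^N\to B$, let $Q_g$ be the Markov kernel of the step
\[
z\mapsto(1-a)z+ag(z)+a\sigma\eta .
\]
The next lemma is a discrete Markovian projection. It shows that the normal equation of least squares makes $\pi$ stationary to first order in $a$.

\begin{lemma}
\label{lem:proj}
$\TV(\pi Q_h,\pi)\le Ca^2/\sigma^2=C\sigma^6$.
\end{lemma}

\begin{proof}
Let $\eta'$ be a fresh Cauchy vector. The variable
\[
(1-a)Z+aX+a\sigma\eta'=\bar x_{k+1}+(1-a)\sigma\eta+a\sigma\eta'
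\]
has law $\pi$. Replacing $X$ by $h(Z)$ gives the law $\pi Q_h$. Scaling and adding independent noise do not increase total variation. It therefore suffices to compare $Z+sX$ with $\Gamma(Z)=Z+sh(Z)$, where $s=a/(1-a)$.

Since $s|\nabla h|\le1/2$, the map $\Gamma$ is a diffeomorphism of $\R^N$, and
\[
\det\nabla\Gamma=1+s\dv h+O(s^2/\sigma^2).
\]
The density of $Z+sX$ is $\pi_s(z)=\langle f_k(z-sx_k)\rangle$. Taylor's formula and \eqref{c1} give, uniformly in $z$,
\[
\pi_s(\Gamma(z))=\pi(z)+s\big\langle\nabla f_k(z)\cdot(h(z)-x_k)\big\rangle+O(s^2/\sigma^2)\,\pi(z).
\]
The normal equation is $\langle f_k\,(h-x_k)\rangle=0$. Taking its divergence yields $\langle\nabla f_k\cdot(h-x_k)\rangle=-\pi\dv h$. The first-order terms therefore cancel in the product:
\[
\pi_s(\Gamma(z))\det\nabla\Gamma(z)=\big(1+O(s^2/\sigma^2)\big)\pi(z).
\]
The left side is the density of $\Gamma^{-1}(Z+sX)$, and the claim follows by integration.
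\end{proof}

\begin{lemma}
\label{lem:train}
Let $\hat h(z)=\Pi(\sqrt D\,W_{out}\phi(z))$. With probability at least $1-\eps$, we have $\int|\hat h-h|\,d\pi\le\sigma^7$, and $|\hat x_k-\hat h(z_k)|\le\sigma^7$ in every stationary regime.
\end{lemma}

The proof is in Appendix~\ref{app:train}. From now on we work on this event. The first bound holds only under the training law $\pi$, so the closed loop could in principle be trapped where $\pi$ is small. Heavy tails exclude this.

\begin{lemma}
\label{lem:stab}
In every stationary regime, the law $\nu$ of $z_k$ satisfies $\TV(\nu,\pi)\le C\sigma$.
\end{lemma}

\begin{proof}
Write $Q=Q_{\hat h}$. In closed loop $z_{k+1}=(1-a)z_k+a\hat x_k+a\sigma\eta_k$, with $\eta_k$ independent of $(z_k,\hat x_k)$. By \eqref{c2}, changing the feedback by $e$ changes the conditional law of the next state by at most $C|e|/\sigma$. Stationarity and Lemmas~\ref{lem:proj} and~\ref{lem:train} thus give
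\[
\TV(\nu Q,\nu)\le C\sigma^6,\qquad
\TV(\pi Q,\pi)\le\TV(\pi Q,\pi Q_h)+\TV(\pi Q_h,\pi)\le C\sigma^6 .
\]

Let $\Omega$ be the ball of radius $\sqrt N+1$ about the origin. Both $\nu$ and $\pi$ are laws of a point of $B$ plus a vector with density $f$. By \eqref{c1}, each has mass at most $C\sigma$ outside $\Omega$. For $z\in\Omega$, the density of $Q(z,\cdot)$ is at least $ca\sigma=c\sigma^5$ throughout $\Omega$.

Put $d=\TV(\nu,\pi)$. The positive and negative parts of $\nu-\pi$ have mass $d$ and are dominated by $\nu$ and $\pi$, respectively. Each therefore has mass at least $d-C\sigma$ in $\Omega$. Their images under $Q$ share a common part of mass at least $c\sigma^5(d-C\sigma)$. Hence
\[
d\le\TV(\nu Q,\pi Q)+C\sigma^6\le d-c\sigma^5(d-C\sigma)+C\sigma^6,
\]
which gives $d\le C\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[
\Psi(z)=H\big(\Pi z,\,(h(z)-\Pi z)/\eps\big).
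\]
The oscillation of $\Psi$ is at most $C/\eps$. We compare both sides of \eqref{master} with $\int\Psi\,d\pi$.

\emph{The closed loop.} During step $k$ we have $\dot y=(\hat x_k-y_k)/\eps$ and $|y(t)-y_k|\le Ca$. Since $|\Pi z_k-y_k|\le\min\{|\zeta_k|,\sqrt N\}$, the tail bound in \eqref{c1} gives
\begin{equation}
\label{clip}
\E|\Pi z_k-y_k|\le C\sigma\log(1/\sigma)\le C\eps^2 .
\end{equation}
Lemmas~\ref{lem:train} and~\ref{lem:stab} give $\E|\hat x_k-h(z_k)|\le2\sigma^7+C\,\TV(\nu,\pi)\le C\sigma$. Using Lemma~\ref{lem:stab} once more,
\[
\E H(y(0),\dot y(0))\le\int\Psi\,d\nu+C\eps\le\int\Psi\,d\pi+C\eps .
\]

\emph{The training law.} Since $h(Z)=\E[X\mid Z]$, Jensen's inequality and the analogue of \eqref{clip} for $\Pi Z-\bar x_k$ give
\[
\int\Psi\,d\pi\le\E H\big(\Pi Z,(X-\Pi Z)/\eps\big)\le\big\langle H\big(\bar x_k,(x_k-\bar x_k)/\eps\big)\big\rangle+C\eps .
\]

\emph{The record.} We have
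\[
\frac{x_k-\bar x_k}{\eps}=\frac{\bar x_{k+1}-\bar x_k}{\tau}
=\sum_{j\ge0}a(1-a)^j\,\frac1\tau\int_{(k-j-1)\tau}^{(k-j)\tau}\dot x(t)\,dt .
\]
This is an average of past velocities, so $|x_k-\bar x_k|\le V\eps$. Its mean lag is at most $\tau/a=\eps$, so the corresponding average of $|x(t)-\bar x_k|$ is at most $2V\eps$. By Jensen's inequality, $H(\bar x_k,(x_k-\bar x_k)/\eps)$ is at most the same average of $H(x(t),\dot x(t))$, plus $2V\eps$. Averaging over $k$ produces the time average of $H(x,\dot x)$ over the loop. Removing the closing segment changes this by at most $C/S\le C\eps$.
\end{proof}

\subsection*{Predictions for Block Maxima and Rare Events}
Consider an equation $\dot x=F(x)$, where $|F|\le V$ on $[0,1]^N$ and $F$ has Lipschitz constant at most $L$ there, with $L\ge1$. Let $\mu$ be an invariant probability measure supported in the cube. We assume that $\mu$ is ergodic under sampling with a fixed step $\Delta t$, which is unrelated to $\tau$. For an ergodic flow this holds for all but countably many $\Delta t$. The setting includes \eqref{lv} and the sampling used in \cite{ENT}.

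Let $x^\mu(t)$ be the solution whose initial condition has law $\mu$. The true and generated block maxima are
\[
m_i(q)=\max_{0\le j<q}x_i^\mu(j\Delta t),\qquad \hat m_i(q)=\max_{0\le j<q}y_i(j\Delta t).
\]
Their $p$-quantiles, $\RL_i(q,p)$ and $\hat\RL_i(q,p)$, are the return levels for a return period of $1/(1-p)$ blocks.

Likelihood fits of the GEV distribution are irregular near $\xi=-1$, as noted in \cite{ENT}. We therefore define the shape parameter $\xi_i(q)$ by probability-weighted moments \cite{HWW}:
\begin{equation}
\label{pwm}
\frac{3^{\xi}-1}{2^{\xi}-1}=\frac{3\beta_2-\beta_0}{2\beta_1-\beta_0},\qquad
\beta_j=\int_0^1\RL_i(q,p)\,p^j\,dp .
\end{equation}
For a nonconstant bounded random variable the denominator on the right is positive and the ratio lies in $(1,2)$. The left side increases continuously from $1$ to $2$ on $(-\infty,1)$, so the solution is unique. We define $\hat\xi_i(q)$ in the same way.

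\begin{theorem}
\label{thm:max}
Let the record be a trajectory in the support of $\mu$.

(i) On the event of Theorem~\ref{thm:main}, every stationary regime satisfies $\E|\dot y-F(y)|\le CL\eps$. It can be coupled with $x^\mu$ so that, for all $T\ge0$,
\begin{equation}
\label{couple}
\E\max_{0\le t\le T}|y(t)-x^\mu(t)|\le e^{LT}\big(W_1(\mu_S,\mu)+C(1+LT)\eps\big).
\end{equation}

(ii) Train a sequence of networks, with summable accuracies $\eps$, on initial segments of a $\mu$-typical trajectory. Almost surely, for any choice of their stationary regimes, every $i$, and every $p_0\in(0,1)$,
\begin{equation}
\label{unif}
\sup_{q\ge1}\ \sup_{p_0\le p\le1}\big|\hat\RL_i(q,p)-\RL_i(q,p)\big|\to0,\qquad
\sup_{q\ge1}W_1\big(\hat m_i(q),m_i(q)\big)\to0 .
\end{equation}
Moreover, $\hat\xi_i(q)\to\xi_i(q)$ for each $q$ such that $m_i(q)$ is not constant.
\end{theorem}

\begin{proof}
(i) Apply \eqref{master} to $H(x,\dot x)=|\dot x-F(x)|/L$, which vanishes on the record. Couple $y(0)$ and $x^\mu(0)$ optimally, using \eqref{hist}. Gronwall's inequality gives
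\[
\max_{[0,T]}|y-x^\mu|\le e^{LT}\Big(|y(0)-x^\mu(0)|+\int_0^T|\dot y-F(y)|\,dt\Big),
\]
and \eqref{couple} follows by stationarity.

(ii) By the Borel--Cantelli lemma, all but finitely many networks satisfy (i). By the ergodic theorem, $W_1(\mu_S,\mu)\to0$. Hence $\hat m_i(q)\to m_i(q)$ in law for each fixed $q$.

The support of $\mu$ is connected, since it is the closure of a trajectory. The support of $m_i(q)$ is a continuous image of it and is therefore an interval. It follows that $\RL_i(q,\cdot)$ is continuous on $(0,1)$. The quantiles thus converge pointwise and, being monotone, uniformly on compact subsets of $(0,1)$.

Let $x_i^*$ be the maximum of $x_i$ on the support of $\mu$. Both $m_i(q)$ and $\hat m_i(q)$ are at most $x_i^*$, the latter because $y\in B$. By ergodicity, $m_i(q)\uparrow x_i^*$ almost surely. Given $\delta>0$, we can therefore choose $q_0$ and $p_1\in(p_0,1)$ with
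\[
\RL_i(q_0,p_0)>x_i^*-\delta,\qquad \RL_i(1,p_1)>x_i^*-\delta .
\]
Eventually $\hat\RL_i$ satisfies the same two inequalities. Return levels increase in $q$ and in $p$. So if $p\ge p_0$ and either $q\ge q_0$ or $p\ge p_1$, both return levels lie in $(x_i^*-\delta,x_i^*]$. On the remaining set, $q<q_0$ and $p_0\le p\le p_1$, the convergence is uniform. This proves the first limit in \eqref{unif}.

The second limit follows from $W_1=\int_0^1|\hat\RL_i-\RL_i|\,dp$, since the range $p<p_0$ contributes at most $p_0$. Finally, each $\beta_j$ is $1$-Lipschitz in $W_1$, so the solutions of \eqref{pwm} converge.
\end{proof}

In \eqref{couple}, $T$ is the duration of one block. The length of the simulation does not enter the bound.

\subsection*{Predictions beyond the Lyapunov Time}
The bound \eqref{couple} requires $\eps$ to be exponentially small in the block duration. This is expensive for rare events, whose waiting times span many Lyapunov times. We remove the exponential by adding inputs that measure the time since the last exceedance.

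Consider an arbitrary record and one of its coordinates $x_i$. Define
\[
P(T,u)=\frac1S\Big|\Big\{t\in[T,S]:\max_{[t-T,t]}x_i>u\Big\}\Big|,\qquad
\hat P(T,u)=\Pr\Big(\max_{[0,T]}y_i>u\Big).
\]
As functions of $T$, these are the empirical and generated distribution functions of the waiting time for level $u$. For stationary ergodic data, $P(T,u)$ tends almost surely to the true probability as $S\to\infty$.

Fix a horizon $T_*\ge1$ and a tolerance $0<\delta\le1/2$, and set
\[
\ell=\frac{\delta}{2V},\qquad \kappa=\frac{\ell}{30T_*},\qquad K=\frac{2}{\kappa\ell}.
\]
The \emph{timer} at level $u$ is the solution of
\begin{equation}
\label{timer}
\dot n=G_u(x_i,n):=\frac{1-n}{T_*}-Kn\min\Big\{1,\frac{(x_i-u)_+}{\delta}\Big\},\qquad n(0)=0 .
\end{equation}
It is computed from the record and stays in $[0,1]$. We append the $1$-Lipschitz function $n/K$ to the record as a new coordinate. During prediction the ESN generates this coordinate like any other, without using \eqref{timer}.

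\begin{theorem}
\label{thm:wait}
Fix a threshold $u$ and append the timers at levels $u$ and $u-2\delta$. Train the ESN on these $N+2$ inputs, with parameters \eqref{par} for that dimension and with $\eps\le c\,\delta^6/T_*^4$. With probability at least $1-\eps$, every stationary regime satisfies
\begin{equation}
\label{wait}
P(T,u+2\delta)-\delta\ \le\ \hat P(T,u)\ \le\ P(T,u-2\delta)+\delta
\qquad\text{for all }1\le T\le T_* .
\end{equation}
In particular, the reservoir size can be taken polynomial in $T_*/\delta$.
\end{theorem}

\begin{proof}
Consider either timer, call its level $u'$, and let $1\le T'\le2T_*$. The \emph{defect} of a Lipschitz path $(s,n):[0,T']\to[0,1]^2$ is
\[
\int_0^{T'}\Big[(|\dot s|-V)_++|\dot n-G_{u'}(s,n)|\Big]dt .
\]
Appendix~\ref{app:timer} constructs a function $\varphi:[0,1]\to[0,1]$, with Lipschitz constant at most $1/\kappa$, such that every path of defect at most $\kappa$ satisfies
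\begin{equation}
\label{sand}
\mathbf 1\Big\{\max_{[\ell,T']}s>u'+2\delta\Big\}\le\varphi(n(T'))\le\mathbf 1\Big\{\max_{[0,T']}s>u'\Big\}.
\end{equation}

Every window of the record has defect zero. In the input variables $(s,n/K)$, the integrand of the defect is convex in the velocity and has Lipschitz constant at most $CK^2$. By Theorem~\ref{thm:main} and Markov's inequality, a generated window has defect above $\kappa$ with probability at most $CT_*K^2\eps/\kappa$. By \eqref{hist}, the generated and recorded means of $\varphi(n)$ differ by at most $CK\eps/\kappa$. The initial part $[0,T']$ of the record has weight at most $2T_*\eps$.

These errors total at most $C\eps T_*^4/\delta^5\le\delta/3$. Averaging \eqref{sand} over the record and over the generated process therefore gives
\begin{equation}
\label{two}
P(T'-\ell,u'+2\delta)\le\hat P(T',u')+\frac\delta3,\qquad
\hat P(T'-\ell,u'+2\delta)\le P(T',u')+\frac\delta3 .
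\end{equation}

It remains to remove the shift $\ell$. For $T>0$, let $E_t$ be the event that $y_i\le u$ on $[t-T,t]$ and $y_i>u$ somewhere in $(t,t+\ell]$. The events $E_{j\ell}$, $0\le j\le T/\ell$, are disjoint and equally likely. Hence
\[
\hat P(T+\ell,u)-\hat P(T,u)=\Pr(E_0)\le\ell/T .
\]
Use the first inequality in \eqref{two} with $(T',u')=(T+\ell,u)$ and the second with $(T',u')=(T,u-2\delta)$. For $T\ge1$ we have $\ell/(T-\ell)\le2\delta/3$, and \eqref{wait} follows.
\end{proof}

For an event of probability $p$, taking $\delta$ to be a small multiple of $p$ makes the additive term in \eqref{wait} a small relative error. The cost is then polynomial in $T_*/p$. The same proof treats $J$ thresholds at once with $2J$ timers. Theorem~\ref{thm:max}(i) remains valid for the enlarged network, since $H$ may ignore the new coordinates.

\subsection*{Predictions under Incomplete Observations}
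Theorems~\ref{thm:main} and~\ref{thm:wait} do not require the record to satisfy a closed equation. They apply with $N=1$ to a single LV species, or to any bounded observable with bounded rate of change. The exponents do not depend on the dimension of the hidden system.

The experiment in \cite{ENT} also asks the ESN to predict a species that it does not receive. We train one more row of the readout on this species and clip it to its recorded range. This output is held constant during each step and is not fed back.

\begin{corollary}
\label{cor:three}
For the LV system \eqref{lv}, suppose that the support of $\mu$ lies in the open orthant. If the ESN receives any three species, the conclusions of Theorem~\ref{thm:max}(ii) hold for all four.
\end{corollary}

\begin{proof}
We first show that the missing species $x_i$ is a Lipschitz function of the others on the support of $\mu$. For two trajectories $x,x'$ in the support, the vector $d=\log x-\log x'$ satisfies $\dot d_j=-\sum_l\gamma_j\alpha_{jl}\chi_l(t)d_l$. Here $\chi_l$ is the logarithmic mean of $x_l$ and $x_l'$, which lies between two positive constants. The matrix $\alpha$ is nonnegative and irreducible. Hence the matrix taking $d(0)$ to $d(-1)$ has all its entries in a fixed interval $[c',C']$ with $c'>0$.

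By Hirsch's theorem \cite{Hirsch}, a compact limit set of a competitive system contains no two points that are strictly ordered in every coordinate. The support of $\mu$ is such a set, so the entries of $d(-1)$ are neither all positive nor all negative. This forces
\[
c'|d_i(0)|\le C'\sum_{j\ne i}|d_j(0)| .
\]
Thus $x_i$ is a Lipschitz function $g$ of the other three species. We extend $g$ to a Lipschitz map $[0,1]^3\to[0,1]$. The observed species then satisfy a closed Lipschitz equation, and Theorem~\ref{thm:max} applies to them.

Ridge regression treats rows separately, and the proof of Lemma~\ref{lem:train} applies to any periodic target $g_k\in[0,1]$, with $h$ replaced by $h_g=\langle g_kf_k\rangle/\pi$. Take $g_k$ to be the missing species, and let $x_k$ denote the observed input. Then $g_k=g(x_k)$ outside the closing segment. Since $\E|X-\Pi Z|\le C\eps$, Jensen's inequality gives $\int|h_g-g\circ\Pi|\,d\pi=O(\eps)$. By Lemmas~\ref{lem:train} and~\ref{lem:stab} and by \eqref{clip}, the extra output differs from $g(y(t))$ by $O(\eps)$ in the mean. Its block maxima therefore converge in law for each $q$, and they never exceed $x_i^*$. The rest of the proof of Theorem~\ref{thm:max}(ii) is unchanged.
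\end{proof}

\section{Conclusions}
We have proved that a ridge-trained, noise-driven ESN reproduces the stationary rare-event statistics of the LV system under the ergodicity assumption alone. The agreement observed in \cite{ENT} for three block sizes becomes, for this network, convergence of return levels uniformly over all block sizes and return periods. The same holds for every ergodic Lipschitz flow. Histograms and waiting-time distributions are obtained with reservoirs of polynomial size.

Two mechanisms are responsible. The normal equation of least squares makes the training distribution almost stationary for the closed loop. Heavy-tailed noise then prevents the closed loop from remaining in regions where the readout is poorly trained.

The results have definite limits. They concern the leaky, noisy, clipped network \eqref{res}--\eqref{out}, and we prove nothing about the noise-free network of \cite{ENT}. The sufficient sizes in \eqref{par} are far larger than practical ones, and the time-step is far smaller. Accuracy for the true system includes the sampling error of the record, and levels beyond the recorded range are never generated. Ensembles started away from the attractor are not covered. Sharper exponents and numerical tests at moderate reservoir sizes are natural next steps.

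\appendix
\section{Estimate for the Trained Readout}
\label{app:train}
Here we prove Lemma~\ref{lem:train}. Matrix norms are Frobenius norms.

\textbf{Smoothness of $h$.}
For $\theta=(\theta',\theta_0)\in\R^N\times\R$, $\theta\ne0$, put
\[
L_k\theta=(\theta'-\theta_0\bar x_k,\ \sigma\theta_0),\qquad
\tilde f_k(\theta)=|L_k\theta|^{-N-1},\qquad
\tilde h=\langle x_k\tilde f_k\rangle/\langle\tilde f_k\rangle .
\]
The function $\tilde h$ is even and homogeneous of degree zero, and $\tilde h(z,1)=h(z)$. We have $\|L_k\|\le C$ and $|L_k\theta|\ge c\sigma|\theta|$. Therefore $|\nabla^j\tilde f_k|\le C\sigma^{-j}\tilde f_k$ on the unit sphere $\mathbb S^N$ for $j\le N$. The quotient rule gives $|\nabla^j\tilde h|\le C\sigma^{-j}$ there.

Fix a smooth odd $\chi:\R\to[-1,1]$ equal to $1$ on $[1,\infty)$, and let $R=\sigma^{-15}$. The function $\Phi(\theta)=\chi(R\theta_0)\tilde h(\theta)$ is odd on $\mathbb S^N$, and $\|\Phi\|_{C^N}\le CR^N$. Set $h_R(z)=\Phi\big((z,1)/|(z,1)|\big)$. It is bounded by $\sqrt N$ and equals $h$ for $|z|\le R-1$. By \eqref{c1},
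\begin{equation}
\label{cut}
\int|h_R-h|^2\,d\pi\le C\sigma/R=C\sigma^{16}.
\end{equation}

\textbf{A good readout exists.}
The transform $\psi\mapsto\int_{\mathbb S^N}\sgn(\omega\cdot\theta)\psi(\omega)\,d\omega$ multiplies spherical harmonics of odd degree $j$ by nonzero numbers of magnitude comparable to $j^{-(N+1)/2}$ \cite{Rubin,Bach}. For $N=1$ this is the Fourier series of a square wave. Hence every odd function in the Sobolev space $H^{(N+1)/2}(\mathbb S^N)$ is the transform of some $\psi$ whose $L^2$ norm is bounded by $C$ times its Sobolev norm. This applies to $\Phi$, because $N\ge(N+1)/2$.

The normalized rows $\omega_1,\ldots,\omega_D$ of $(W_{in},b)$ are independent, with a common density that is bounded below on $\mathbb S^N$. After dividing $\psi$ by this density, we have
\[
h_R(z)=\E\big[\psi(\omega_1)\sgn(\omega_1\cdot(z,1))\big],\qquad
\E|\psi(\omega_1)|^2\le CR^{2N}=C\sigma^{-30N}.
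\]
Let $U_*$ have columns $D^{-1/2}\psi(\omega_j)$. Then $U_*\phi(z)$ is an average of $D$ independent terms with mean $h_R(z)$. By \eqref{cut} and \eqref{par},
\begin{equation}
\label{approx}
\E\Big[\int|U_*\phi-h|^2\,d\pi+\lambda\|U_*\|^2\Big]\le C\sigma^{16}+C\sigma^{-30N}(D^{-1}+\lambda)\le C\sigma^{16}.
\end{equation}

\textbf{Sampling error.}
Condition on $W_{in}$ and $b$. Let $\Sigma_k$ be the outer product of the vector $(x_k,\phi(z_k))$ with itself, so $\|\Sigma_k\|\le N+1$. Define
\[
\Xi=\Big\|\frac1M\sum_{k<M}(\Sigma_k-\E\Sigma_k)\Big\| .
\]
Given $\zeta_k$, the vector $\zeta_{k+j}$ has the law of $t\zeta_k+(1-t)\sigma\eta$, where $t=(1-a)^j$. By \eqref{c2}, the total variation distance of this law from $f$ is at most $\min\{1,Ct(1+|\zeta_k|/\sigma)\}$. The mean of this bound is at most $C\sqrt t$, because $\E|\eta|^{1/2}<\infty$. The centered matrices at times $k$ and $k+j$ therefore have expected inner product at most $C(1-a)^{j/2}$. Summing gives $\E\Xi^2\le C/(aM)$, and so $\E\Xi\le C\lambda^2$.

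\textbf{Ridge regression.}
By \eqref{ridge}, the matrix $\hat U=\sqrt D\,W_{out}$ minimizes
\[
\hat{\mathcal J}(U)=\frac1M\sum_{k<M}|x_k-D^{-1/2}Ur_k|^2+\lambda\|U\|^2 .
\]
We compare this with the following functional, in which expectations are over $(X,Z)$ only:
\[
\mathcal J(U)=\E|X-U\phi(Z)|^2+\lambda\|U\|^2
=\E|X-h(Z)|^2+\int|U\phi-h|^2\,d\pi+\lambda\|U\|^2 .
\]
Comparison with $U=0$ shows that both minimizers satisfy $\|U\|^2\le N/\lambda$. On this ball, replacing $D^{-1/2}r_k$ by $\phi(z_k)$ changes $\hat{\mathcal J}$ by at most $C\Lambda/\lambda$, by \eqref{split}. The resulting loss is linear in the $\Sigma_k$, and replacing them by their means changes it by at most $C\Xi/\lambda$. Since $M$ is a whole number of periods, the result is exactly $\mathcal J$. Consequently,
\[
\mathcal J(\hat U)\le\min\mathcal J+C(\Lambda+\Xi)/\lambda\le\mathcal J(U_*)+C(\Lambda+\Xi)/\lambda .
\]
Lemma~\ref{lem:sync} and \eqref{approx} now give $\E\int|\hat U\phi-h|^2\,d\pi\le C\sigma^{16}+C\lambda\le C\sigma^{16}$.

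The map $\Pi$ is $1$-Lipschitz and fixes the values of $h$, so $\E\int|\hat h-h|\,d\pi\le C\sigma^8$. In every stationary regime, \eqref{split} gives $|\hat x_k-\hat h(z_k)|\le\|\hat U\|\Lambda$, and the mean of this bound is at most $C\lambda^{3/2}\le C\sigma^8$. By Markov's inequality, both quantities are at most $\sigma^7$ outside an event of probability $C\sigma\le\eps$. \qed

\section{Estimate for the Timer}
\label{app:timer}
Here we prove \eqref{sand}. Put $n_*=1-e^{-T'/T_*}-\kappa$. Let $\varphi$ equal $1$ below $n_*-\kappa$, equal $0$ above $n_*$, and be linear in between. Consider a path of defect at most $\kappa$, and write $d(t)=|\dot n-G_{u'}(s,n)|$.

Suppose that $s\le u'$ on $[0,T']$. Then $\dot n\ge(1-n)/T_*-d$ and $n(0)\ge0$. Hence $n(T')\ge n_*$ and $\varphi(n(T'))=0$. This proves the second inequality in \eqref{sand}.

Suppose instead that $s(t_0)>u'+2\delta$ for some $t_0\in[\ell,T']$. On $[t_0-\ell,t_0]$ we have $s\ge u'+2\delta-V\ell-\kappa\ge u'+\delta$, and so $\dot n\le1-Kn+d$. Since $e^{-K\ell}+1/K\le2/(K\ell)=\kappa$, it follows that
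\[
n(t_0)\le\kappa+\int_{t_0-\ell}^{t_0}d(t)\,dt .
\]
After time $t_0$ we use $\dot n\le(1-n)/T_*+d$, which gives
\[
n(T')\le1-e^{-(T'-t_0)/T_*}+n(t_0)+\int_{t_0}^{T'}d(t)\,dt\le1-e^{-(T'-\ell)/T_*}+2\kappa .
\]
Because $T'\le2T_*$,
\[
e^{-(T'-\ell)/T_*}-e^{-T'/T_*}\ge e^{-2}\ell/T_*=30e^{-2}\kappa>4\kappa .
\]
Therefore $n(T')\le n_*-\kappa$ and $\varphi(n(T'))=1$. This proves the first inequality. \qed

\begin{thebibliography}{99}

\bibitem{jaeger01} H. Jaeger, The ``echo state'' approach to analysing and training recurrent neural networks, GMD Report 148 (2001).

\bibitem{jaeger07} H. Jaeger, M. Luko\v{s}evi\v{c}ius, D. Popovici, U. Siewert, Optimization and applications of echo state networks with leaky-integrator neurons, \emph{Neural Networks} 20 (2007), 335--352.

\bibitem{pathak} J. Pathak, Z. Lu, B. R. Hunt, M. Girvan, E. Ott, Using machine learning to replicate chaotic attractors and calculate Lyapunov exponents from data, \emph{Chaos} 27 (2017), 121102.

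\bibitem{lu} Z. Lu, B. R. Hunt, E. Ott, Attractor reconstruction by machine learning, \emph{Chaos} 28 (2018), 061104.

\bibitem{ENT} A. Erofeev, B. T. Nadiga, I. Timofeyev, Using echo-state networks to reproduce rare events in chaotic systems, arXiv:2505.16208.

\bibitem{HHD20} A. G. Hart, J. L. Hook, J. H. P. Dawes, Embedding and approximation theorems for echo state networks, \emph{Neural Networks} 128 (2020), 234--247.

\bibitem{HHD21} A. G. Hart, J. L. Hook, J. H. P. Dawes, Echo state networks trained by Tikhonov least squares are $L^2(\mu)$ approximators of ergodic dynamical systems, \emph{Physica D} 421 (2021), 132882.

\bibitem{JABV} T. Jooma Abbajee, K. D. Anderson, M. Bhamjee, M. V. Visaya, Error bounds and periodic-point approximation in autonomous echo state networks, arXiv:2611.35155.

\bibitem{Das} S. Das, Reconstructing dynamical systems as zero-noise limits, arXiv:2407.16673.

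\bibitem{PZB} C. Pedersen, L. Zanna, J. Bruna, Thermalizer: stable autoregressive neural emulation of spatiotemporal chaos, ICML 2025, arXiv:2503.18731.

\bibitem{Thunberg} H. Thunberg, Unfolding of chaotic unimodal maps and the parameter dependence of natural measures, \emph{Nonlinearity} 14 (2001), 323--337.

\bibitem{Wikner} A. Wikner et al., Stabilizing machine learning prediction of dynamics: noise and noise-inspired regularization, arXiv:2211.05262.

\bibitem{Nathe} C. Nathe et al., Reservoir computing with noise, \emph{Chaos} 33 (2023), 041101.

\bibitem{Gyongy} I. Gy\"ongy, Mimicking the one-dimensional marginal distributions of processes having an It\^o differential, \emph{Probab. Theory Related Fields} 71 (1986), 501--516.

\bibitem{LSZ} D. Lacker, M. Shkolnikov, J. Zhang, Inverting the Markovian projection, with an application to local stochastic volatility models, arXiv:1905.06213.

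\bibitem{SGL} N. Stauffer, H. Gorji, I. Lunati, Surrogate trajectories along probability flows: pseudo Markovian alternative to Mori Zwanzig, arXiv:2601.00015.

\bibitem{BS} G. Brunick, S. Shreve, Mimicking an It\^o process by a solution of a stochastic differential equation, \emph{Ann. Appl. Probab.} 23 (2013), 1584--1628.

\bibitem{RR} A. Rahimi, B. Recht, Weighted sums of random kitchen sinks: replacing minimization with randomization in learning, NIPS 2008.

\bibitem{Bach} F. Bach, Breaking the curse of dimensionality with convex neural networks, \emph{J. Mach. Learn. Res.} 18(19) (2017), 1--53.

\bibitem{Mitrophanov} A. Yu. Mitrophanov, Sensitivity and convergence of uniformly ergodic Markov chains, \emph{J. Appl. Probab.} 42 (2005), 1003--1014.

\bibitem{Vano} J. A. Vano, J. C. Wildenberg, M. B. Anderson, J. K. Noel, J. C. Sprott, Chaos in low-dimensional Lotka--Volterra models of competition, \emph{Nonlinearity} 19 (2006), 2391--2404.

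\bibitem{BH} M. Bena\"im, T. Hurth, \emph{Markov Chains on Metric Spaces: A Short Course}, Springer, 2022, Chapter 4.

\bibitem{Vershynin} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{HWW} J. R. M. Hosking, J. R. Wallis, E. F. Wood, Estimation of the generalized extreme-value distribution by the method of probability-weighted moments, \emph{Technometrics} 27 (1985), 251--261.

\bibitem{Hirsch} M. W. Hirsch, Systems of differential equations which are competitive or cooperative. I: Limit sets, \emph{SIAM J. Math. Anal.} 13 (1982), 167--179.

\bibitem{Rubin} B. Rubin, Inversion and characterization of the hemispherical transform, \emph{J. Anal. Math.} 77 (1999), 105--128.

\end{thebibliography}

\end{document}
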